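\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\Z}{\mathbb Z}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\bR}{\bar R}
\newcommand{\bm}{\bar{\mathfrak m}}
\newcommand{\cP}{\mathcal P}
\newcommand{\z}{\mathbf z}
\newcommand{\sHom}{\underline{\operatorname{Hom}}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ho}{H}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\edim}{edim}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Roman{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
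\newtheorem*{examples*}{Examples}
\numberwithin{equation}{section}

\title[Gorenstein rings and their socle quotients]{Poincar\'e series of modules over a Gorenstein local ring and over its socle quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be an Artinian Gorenstein local ring of embedding dimension at least two. We prove that modules over $R$ have rational Poincar\'e series with a common denominator if and only if modules over $R/\soc(R)$ do. This removes the Golod hypothesis from a criterion of Gupta and makes it an equivalence. We also show that a surjection from a singular local ring onto $R$ is Golod exactly when the induced surjection onto $R/\soc(R)$ is Golod, and deduce a criterion for $R$ to be a Golod image of a complete intersection of any given codimension. As applications, we answer a question of Gupta and Shekhar on connected sums, and we obtain a common denominator whenever the square of the maximal ideal of $R$ has at most four generators.
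\end{abstract}

\maketitle

\section{Introduction}

Let $(A,\m_A,k)$ be a commutative Noetherian local ring. The Poincar\'e series of a finitely generated $A$-module $M$ is
\[
P^A_M(t)=\sum_{i\ge0}\dim_k\Tor^A_i(M,k)\,t^i .
\]
It need not be rational, as Anick \cite{An} showed, even if $A$ is Gorenstein \cite{Bo}. A nonzero polynomial $d(t)\in\Z[t]$ is a \emph{common denominator} for $A$ if $d(t)P^A_M(t)\in\Z[t]$ for all $M$. In the terminology of Roos \cite{Ro}, the ring $A$ is \emph{good} if it has one.

A surjection $A\to B$ of local rings is a \emph{Golod homomorphism} if Serre's coefficientwise inequality
\[
P^B_k(t)\preccurlyeq \frac{P^A_k(t)}{1-t(P^A_B(t)-1)}
\]
is an equality. An Artinian ring is \emph{Golod} if its minimal Cohen presentation is a Golod homomorphism. By a theorem of Levin \cite[Proposition 5.18]{AKM}, if a complete intersection of embedding dimension $n$ maps onto $B$ by a Golod homomorphism, then $(1+t)^n/P^B_k(t)$ is a common denominator for $B$.

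From now on $(R,\m,k)$ is an Artinian Gorenstein local ring and $\bR=R/\soc(R)$. We write $\mu(-)$ for the minimal number of generators, $\ell(-)$ for length, and $\Omega^j_A M$ for the $j$-th syzygy in a minimal free resolution.

\begin{examples*}
The ring $R$ is known to be good in the following cases.
\begin{enumerate}
\item $\edim(R)\le4$; cf.\ Jacobsson, Kustin and Miller \cite{JKM}, Kustin \cite{Ku}, and \cite[Theorem 6.4]{AKM}.
\item $\bR$ is a Golod ring; cf.\ Gupta \cite[Theorem I]{Gu}. This covers the compressed rings treated by Rossi and \c Sega \cite{RS}, and the rings with $\mu(\m^2)\le2$ \cite[Theorem II]{Gu}.
\item $\mu(\m^2)\le4$ and $\m^4=0$; cf.\ Gupta and Shekhar \cite[Theorem C]{GS}.
\end{enumerate}
\end{examples*}

Gupta and Shekhar also compare $R$ and $\bR$ with respect to Avramov's generalized Golod property, which is a sufficient condition for being good. Our aim is to compare the two rings with no hypothesis on either. For the residue field this was done by Levin and Avramov \cite[Theorem 2]{LA}: if $\edim(R)\ge2$, then
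\begin{equation}\label{LA}
\frac1{P^{\bR}_k(t)}=\frac1{P^R_k(t)}-t^2 .
\end{equation}
Following Lescot \cite{Les}, we call an $\bR$-module $N$ \emph{inert} if $P^R_N/P^R_k=P^{\bR}_N/P^{\bR}_k$. For any local ring $A$, let $\cP(A)$ be the $\Z[t]$-submodule of $\Z[[t]]$ generated by the series $P^A_M/P^A_k$, where $M$ runs through the finitely generated $A$-modules. Our main result is the following.

\begin{mainthm}\label{I}
Let $R$ be an Artinian Gorenstein local ring with $\edim(R)\ge2$.
\begin{enumerate}
\item For every $\bR$-module $N$ and every $j\ge2$, the module $\Omega^j_{\bR}N$ is inert.
\item For every $R$-module $M$ and every $j\ge2\ell(M)$, the module $\Omega^j_RM$ is an inert $\bR$-module.
\item One has $\cP(R)=\cP(\bR)$. In particular, $R$ is good if and only if $\bR$ is good, and $d(t)\mapsto d(t)(1-t^2P^R_k(t))$ is a bijection from the common denominators for $R$ to those for $\bR$. Also, all $R$-modules have rational Poincar\'e series if and only if all $\bR$-modules do.
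\end{enumerate}
\end{mainthm}

Statement (1) is modelled on Lescot's theorem on high syzygies over Golod rings \cite{Les} and may be known to experts. The main point is (2), which carries information from $\bR$ back to $R$.

Gupta proves example (2) by constructing Golod homomorphisms from hypersurfaces onto $R$, and he raises the problem of finding criteria in higher codimension \cite[\S1]{Gu}. The next theorem gives one, together with the converse of his result. For an Artinian local ring $B$, let $c(B)$ be the least codimension of a complete intersection that maps onto $B$ by a Golod homomorphism, with $c(B)=\infty$ if there is none. Thus $c(B)=0$ means that $B$ is Golod.

\begin{mainthm}\label{II}
Let $R$ be an Artinian Gorenstein local ring with $\edim(R)\ge2$, and let $R=Q/I$ be a minimal Cohen presentation, where $Q$ has maximal ideal $\n$.
\begin{enumerate}
\item Let $A$ be a local ring that is not regular. A surjection $A\to R$ is Golod if and only if the composite $A\to\bR$ is Golod.
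\item The following are equivalent:
\begin{enumerate}
\item $\bR$ is a Golod ring;
\item $Q/(f)\to R$ is Golod for every $f\in I\setminus\n I$;
\item $c(R)=1$.
\end{enumerate}
\item One has $c(R)=\max\{1,c(\bR)\}$. In particular, $R$ is a Golod image of a complete intersection if and only if $\bR$ is.
\end{enumerate}
\end{mainthm}

The implication (a)$\Rightarrow$(b) is \cite[Theorem I(1)]{Gu}. Other characterisations of (a) appear in \cite[Proposition 6.2]{RS} and \cite[\S3]{BCLP}.

Theorem \ref{I} has the following applications.

\begin{mainthm}\label{III}
\leavevmode
\begin{enumerate}
\item A connected sum $S\#T$ of Artinian Gorenstein local rings is good if and only if both $S$ and $T$ are good.
\item Let $(R,\m,k)$ be an Artinian Gorenstein local ring with $h=\mu(\m^2)\le4$. Then $R$ is good, and $(1+t)^h/P^R_k(t)$ is a common denominator for $R$.
\end{enumerate}
\end{mainthm}

Statement (1) answers a question in the introduction of \cite{GS}, where the analogue for generalized Golod rings is proved. Statement (2) removes the condition $\m^4=0$ from example (3) and raises the bound in \cite[Theorem II(2)]{Gu} from two to four. For the residue field alone, Casnati, Jelisiejew and Notari \cite{CJN} proved rationality for algebras with $\mu(\m^2)\le4$ and length at most $16$.

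Theorems \ref{I} and \ref{II} are proved in \S2. Both rest on the existence of nonzerodivisors in Ext algebras; for Theorem \ref{I} we let these act on stable cohomology, in the spirit of Avramov and Veliche \cite{AV}. In \S3 we bound $\edim(R)$ in terms of $\mu(\m^2)$ and prove Theorem \ref{III}. In \S4 we return to the known results and discuss the limits of ours.

All rings are commutative Noetherian local rings, and all modules are finitely generated. No assumption is made on residue fields, and rings need not contain a field.

\section{The main results}

In this section $n=\edim(R)\ge2$, so that $\soc(R)\subset\m^2$. The maximal ideal of $\bR$ is denoted by $\bm$.

\subsection{Ext algebras}
For a local ring $A$, the Yoneda algebra $\Ext_A(k,k)$ is the universal enveloping algebra of the homotopy Lie algebra $\pi(A)$, and the normal monomials in an ordered basis of $\pi(A)$ form a $k$-basis of it \cite[Theorem 10.2.1]{Av}. The number $\varepsilon(A)=\dim_k\pi^2(A)$ is the minimal number of relations in a minimal Cohen presentation of $A$. Hence $\varepsilon(A)\ge1$ if $A$ is not regular, and $\varepsilon(R)\ge n\ge2$.

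\begin{lemma}\label{pbw}
Let $\gamma\in\Ext_A(k,k)$ be nonzero. If $A$ is not regular, then $\gamma\cdot\Ext^2_A(k,k)\ne0$. If $\varepsilon(A)\ge2$, then $\dim_k\gamma\cdot\Ext^{2r}_A(k,k)\ge r+1$ for all $r\ge0$.
\end{lemma}

\begin{proof}
Filter $\Ext_A(k,k)$ by word length in $\pi(A)$. The associated graded algebra is $\bigwedge(\pi^{\rm odd})\otimes_k\operatorname{Sym}(\pi^{\rm even})$, in which every nonzero element of $\operatorname{Sym}(\pi^{\rm even})$ is a nonzerodivisor. Comparing leading forms gives $\gamma\chi\ne0$ for $0\ne\chi\in\pi^2(A)$. In the same way, if $\chi_1,\chi_2\in\pi^2(A)$ are linearly independent, then so are the elements $\gamma\chi_1^a\chi_2^{r-a}$ for $0\le a\le r$.
\end{proof}

\subsection{Clean modules}
The ring $R$ is self-injective. Its stable module category has as morphisms the groups $\sHom(X,Y)$ of $R$-linear maps modulo those that factor through a free module. The functor $\Omega_R$ is an autoequivalence of this category, and we denote its inverse by $\Sigma$. One has $\Ext^i_R(X,Y)=\sHom(X,\Sigma^iY)$ for $i\ge1$, and also for $i=0$ if $X=Y=k$. Yoneda products correspond to composition; see \cite{Bu}. Since $\soc(R)\cong k$, there are stable isomorphisms
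\[
\Sigma^{-1}\bR\cong k,\qquad \Sigma^{-2}\bR\cong\m .
\]
In particular $\sHom(\Sigma^a\bR,\Sigma^{a+i}\bR)\cong\Ext^i_R(k,k)$ for all $a\in\Z$ and $i\ge0$.

\begin{definition}
An $\bR$-module $N$ is \emph{clean} if every homomorphism $e:\bR\to N$ induces the zero map $\Ext^i_R(N,k)\to\Ext^i_R(\bR,k)$ for all $i\ge1$.
\end{definition}

A quotient of a clean module is clean, because $e$ lifts along any surjection of $\bR$-modules.

\begin{lemma}\label{count}
If $\Omega^i_{\bR}N$ is clean for all $i\ge0$, then $N$ is inert.
\end{lemma}

\begin{proof}
Put $N_i=\Omega^i_{\bR}N$ and $b_i=\mu(N_i)$. In the exact sequence $0\to N_{i+1}\to\bR^{b_i}\to N_i\to0$, the surjection induces an isomorphism on $\Ext^0_R(-,k)$ and zero on $\Ext^{\ge1}_R(-,k)$. As $P^R_{\bR}=1+tP^R_k$, the long exact sequence gives
\[
P^R_{N_{i+1}}=t^{-1}(P^R_{N_i}-b_i)+b_i\,tP^R_k .
\]
Thus $P^R_{N_i}-tP^R_{N_{i+1}}=b_i(1-t^2P^R_k)$. Multiplying by $t^i$ and summing over $i\ge0$, we get $P^R_N=(1-t^2P^R_k)P^{\bR}_N$. By \eqref{LA}, the factor $1-t^2P^R_k$ equals $P^R_k/P^{\bR}_k$.
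\end{proof}

\begin{lemma}\label{rank}
If an $\bR$-module $N$ is not clean, then there is a homomorphism $e:\bR\to N$ such that, for every $r\ge0$, the image of
\[
\sHom(\Sigma^{-2r}\bR,\bR)\longrightarrow\sHom(\Sigma^{-2r}\bR,N),\qquad \xi\mapsto e\xi,
\]
has length at least $r+1$.
\end{lemma}

\begin{proof}
Choose $e$, $i\ge1$ and $\beta:N\to\Sigma^ik$ such that $\beta e$ is stably nonzero. As $\Sigma^ik\cong\Sigma^{i-1}\bR$, the map $\beta e$ corresponds to a nonzero element $\gamma\in\Ext^{i-1}_R(k,k)$. The displayed map followed by composition with $\beta$ is then, up to sign, left multiplication by $\gamma$ on $\Ext^{2r}_R(k,k)$. Apply Lemma \ref{pbw}.
\end{proof}

\begin{proposition}\label{second}
For every $\bR$-module $N$ and every $j\ge2$, the module $\Omega^j_{\bR}N$ is clean.
\end{proposition}

\begin{proof}
Write $L=\Omega^j_{\bR}N$ as the kernel of a map $\partial:G\to G'$ of free $\bR$-modules, with $L\subset\bm G$. By Lemma \ref{rank} with $r=1$, it suffices to show that for all $R$-linear maps $e:\bR\to L$ and $\xi:\m\to\bR$, the composite $e\xi$ extends to $R$.

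The modules $\m$ and $\bR$ have the same length, and $\m$ is not cyclic. So $\xi$ is neither injective nor surjective. Therefore $\xi$ kills $\soc(R)$ and has image in $\bm$, and it induces an endomorphism $\psi$ of $\bm$. Let $\psi$ act on $\bm G$ and $\bm G'$ coordinatewise. This action commutes with $\partial$, so $\psi(L)\subset L$.

Let $v=e(1)$. For $x\in\m$ with image $\bar x\in\bm$, and for any coordinate $a\in\bm$ of $v$, we have $\psi(\bar x)a=\psi(\bar xa)=\bar x\psi(a)$. Hence
\[
e\xi(x)=\psi(\bar x)\,v=x\,\psi(v).
\]
So $e\xi$ is the restriction of the map $R\to L$ sending $1$ to $\psi(v)$.
\end{proof}

\begin{proposition}\label{high}
For every $R$-module $M$ and every $j\ge2\ell(M)$, the module $\Omega^j_RM$ is a clean $\bR$-module.
\end{proposition}

\begin{proof}
We may assume $M\ne0$. Then $j\ge1$, so $\Omega^j_RM$ lies in $\m F$ for a free module $F$ and is killed by $\soc(R)$. Put $r=\lceil j/2\rceil\ge\ell(M)$. We have
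\[
\sHom(\Sigma^{-2r}\bR,\Omega^j_RM)\cong\sHom(\Sigma^{j-2r}\bR,M).
\]
Since $j-2r\in\{0,-1\}$, the module $\Sigma^{j-2r}\bR$ is stably isomorphic to $\bR$ or to $k$. Both are cyclic, so the right side has length at most $\ell(M)<r+1$. By Lemma \ref{rank}, $\Omega^j_RM$ is clean.
\end{proof}

\subsection{Proof of Theorem \ref{I}}
\begin{proof}
Statement (1) follows from Proposition \ref{second} and Lemma \ref{count}.

For (2), let $F$ be the minimal $R$-free resolution of $M$ and put $N=\Omega^j_RM$. This module is clean by Proposition \ref{high}. Its first $\bR$-syzygy is $\Omega^{j+1}_RM/\soc(R)F_j$, which is a quotient of a clean module. Its higher $\bR$-syzygies are clean by Proposition \ref{second}. Hence $N$ is inert by Lemma \ref{count}.

For (3), keep this notation and write $P^R_M=p(t)+t^jP^R_N$ with $p(t)\in\Z[t]$. By (2) and \eqref{LA},
\[
\frac{P^R_M}{P^R_k}=p(t)\Big(\frac1{P^{\bR}_k}+t^2\Big)+t^j\,\frac{P^{\bR}_N}{P^{\bR}_k}.
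\]
The modules $\bR$ and $k$ show that $1/P^{\bR}_k$ and $1$ belong to $\cP(\bR)$. Thus $\cP(R)\subset\cP(\bR)$. The reverse inclusion follows in the same way from (1).

For any local ring $A$, the map $d\mapsto dP^A_k$ is a bijection from the common denominators for $A$ to the set
\begin{equation}\label{num}
\{\,0\ne g\in\Z[t] : g\,\cP(A)\subset\Z[t]\,\}.
\end{equation}
Its inverse is $g\mapsto g/P^A_k$, which takes polynomial values because $1/P^A_k\in\cP(A)$. Likewise, all $A$-modules have rational Poincar\'e series if and only if $\cP(A)\subset\mathbb Q(t)$. The remaining assertions now follow from $\cP(R)=\cP(\bR)$ and \eqref{LA}.
\end{proof}

\subsection{Golod homomorphisms}
For a surjection $A\to B$ of local rings, set
\[
\Delta(A,B)=\frac{P^A_k}{P^B_k}-1+t(P^A_B-1).
\]
The map is Golod exactly when $\Delta(A,B)=0$. Otherwise, Serre's inequality shows that the lowest nonzero coefficient of $\Delta(A,B)$ is positive. If the map is Golod, then $\Ext_B(k,k)\to\Ext_A(k,k)$ is surjective, and all products of elements of positive degree in $\Tor^A(B,k)$ vanish; see \cite{Lev} or \cite[Theorem 2.1]{Gu}.

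\begin{lemma}\label{defect}
Let $\phi:A\to R$ be a surjection for which $\phi^*:\Ext_R(k,k)\to\Ext_A(k,k)$ is surjective. Then
\[
\Delta(A,\bR)=\begin{cases}\Delta(A,R)&\text{if $A$ is not regular},\\ \Delta(A,R)-t^{n+1}(1+t)&\text{if $A$ is regular}.\end{cases}
\]
\end{lemma}

\begin{proof}
Let $\iota:k\to R$ be the inclusion of the socle. Let $W$ be the image of $\iota^*:\Ext_A(R,k)\to\Ext_A(k,k)$, and let $w(t)$ be its Hilbert series. The sequence $0\to k\to R\to\bR\to0$ gives $P^A_{\bR}=P^A_R+tP^A_k-(1+t)w$. With \eqref{LA}, this yields
\[
\Delta(A,\bR)=\Delta(A,R)-t(1+t)w(t).
\]
For $\xi\in\Ext_R^{\ge1}(k,k)$ we have $\iota\xi\in\Ext^{\ge1}_R(k,R)=0$. Restricting scalars to $A$ gives $\beta\iota\,\phi^*(\xi)=0$ for all $\beta\in\Ext_A(R,k)$. As $\phi^*$ is surjective, $W\cdot\Ext^{\ge1}_A(k,k)=0$.

If $A$ is not regular, then $W=0$ by Lemma \ref{pbw}. If $A$ is regular, then surjectivity of $\phi^*$ in degree one forces $\edim(A)=n$. So $\Ext_A(k,k)$ is an exterior algebra on $n$ generators, and $W$ lies in degree $n$. The map $\iota$ induces an isomorphism $\Tor^A_n(k,k)\to\Tor^A_n(R,k)\cong\soc(R)$, whence $w=t^n$.
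\end{proof}

The regular case is a form of \cite[Proposition 6.2]{RS}. It applies to $Q\to R$, since $\Tor^Q(k,k)\to\Tor^R(k,k)$ is injective.

We now describe maps from complete intersections. Let $(B,\fb,k)$ be Artinian of embedding dimension $n$, with Koszul complex $K^B$. For a list $\z=(z_1,\dots,z_c)$ of cycles in $K^B_1$, let $K^B\langle\z\rangle$ be obtained by adjoining divided power variables $T_i$ of degree two with $\partial T_i=z_i$. Define
\[
\theta(\z)=\frac{(1-t^2)^c}{(1+t)^n}\sum_{i\ge0}\ell\big(\Ho_i(\fb K^B\langle\z\rangle)\big)\,t^i .
\]
Let $B=Q'/J$ be a minimal Cohen presentation, with $\n'$ the maximal ideal of $Q'$, and let $f_1,\dots,f_c\in J$ be a regular sequence. Put $C=Q'/(f_1,\dots,f_c)$. A list $\z$ is \emph{associated} with $C\to B$ if $[z_i]$ corresponds to $f_i$ under the isomorphism $\Ho_1(K^B)\cong J/\n'J$. In this case Tate's resolution \cite{Ta} gives
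\[
P^C_k=\frac{(1+t)^n}{(1-t^2)^c},\qquad \Tor^C(B,k)=\Ho(K^B\langle\z\rangle),\qquad \theta(\z)=\frac{P^C_{\fb}}{P^C_k}.
\]
After completion, every Golod surjection from a complete intersection of codimension $c$ onto $B$ has this form, with $c\le n$ and with linearly independent classes $[z_i]$. Indeed, the coefficients of $t$ and $t^2$ in $\Delta(C,B)=0$ give $\edim(C)=n$ and $\mu(J/(f_1,\dots,f_c))=\mu(J)-c$.

\begin{lemma}\label{theta}
With the notation above, the following hold.
\begin{enumerate}
\item The series $\theta(\z)$ is unchanged if we apply a matrix in $\mathrm{GL}_c(B)$ to $\z$, add a boundary to some $z_i$, delete an entry equal to $0$, or add an element of $\soc(B)K^B_1$ to some $z_i$.
\item Suppose that $\z$ is associated with $C\to B$ and that the classes $[z_i]$ are linearly independent. Then $C\to B$ is Golod if and only if $t\,\theta(\z)=1-1/P^B_k$.
\end{enumerate}
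\end{lemma}

\begin{proof}
(1) The first two operations give isomorphic DG $B$-algebras. A zero entry contributes a tensor factor $B\langle T\rangle$ with zero differential, which multiplies the sum in $\theta(\z)$ by $1/(1-t^2)$. The last operation does not alter the differential of $\fb K^B\langle\z\rangle$, since $\fb\soc(B)=0$.

(2) The algebra $K^B\langle\z\rangle$ extends to the acyclic closure of $k$ over $B$, which is a minimal resolution \cite[\S6.3]{Av}. Hence $\Tor^C(k,k)\to\Tor^B(k,k)$ is injective. It follows that $\Tor^C_{\ge1}(B,k)\to\Tor^C(k,k)$ is zero, because its composite with this injection factors through $\Tor^B_{\ge1}(B,k)=0$. The sequence $0\to\fb\to B\to k\to0$ now gives $tP^C_\fb=t(P^C_B-1)+P^C_k-1$. Therefore
\[
\Delta(C,B)=P^C_k\big(1/P^B_k-1+t\,\theta(\z)\big).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{II}}
\begin{proof}
(1) Suppose that one of the two maps is Golod. Then $\Ext_R(k,k)\to\Ext_A(k,k)$ is surjective, since $\Ext_{\bR}(k,k)\to\Ext_A(k,k)$ factors through it. Lemma \ref{defect} gives $\Delta(A,R)=\Delta(A,\bR)$, so both maps are Golod.

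(2) First, $c(R)\ge1$. Otherwise Lemma \ref{defect} would give $\Delta(Q,\bR)=-t^{n+1}(1+t)$, whose lowest coefficient is negative. In particular (b) implies (c).

Let $f\in I\setminus\n I$ and $C=Q/(f)$, and let $z$ be an associated cycle in $K=K^R$. Put $U=K\langle z\rangle$. The $K$-linear map $T^{(i)}\mapsto T^{(i-1)}$ is a surjection $U\to U$ of degree $-2$ with kernel $K$. Its connecting map $\delta:\Ho_i(U)\to\Ho_{i+1}(K)$ is $\Ho(K)$-linear up to sign, and $\delta(1)=[z]$. Let $\kappa(t)$ be the Hilbert series of the image of $\delta$. The long exact sequence gives $(1-t^2)P^C_R=P^Q_R-(1+t)\kappa$. Since $(1-t^2)P^C_k=P^Q_k$, we obtain
\[
(1-t^2)\Delta(C,R)=\Delta(Q,R)-t(1+t)(\kappa-t).
\]
By Lemma \ref{defect}, this can be written as
\begin{equation}\label{hyp}
(1-t^2)\Delta(C,R)=\Delta(Q,\bR)-t(1+t)(\kappa-t-t^n).
\end{equation}
The algebra $\Ho(K)$ satisfies Poincar\'e duality, with top degree $n$ \cite{AG}. The image of $\delta$ is an ideal containing $[z]\ne0$, so it contains $\Ho_n(K)$. Thus $\kappa-t-t^n$ has nonnegative coefficients.

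Assume (a). Then the right side of \eqref{hyp} has no positive coefficient. A nonzero $\Delta(C,R)$ would have a positive lowest coefficient, so $\Delta(C,R)=0$. This proves (b).

Assume (c). Condition (a) does not depend on the Cohen presentation, so we may suppose that $C\to R$ is Golod for some $C$ as above. For $u\in\Ho_{\ge1}(U)$ and $v\in\Ho_{\ge1}(K)$, the product $uv$ vanishes in $\Ho(U)=\Tor^C(R,k)$. Hence $\delta(u)v=\pm\delta(uv)=0$, and Poincar\'e duality gives $\delta(u)\in\Ho_n(K)$. As $\Ho_0(U)=k$, we conclude that $\kappa=t+t^n$. Now \eqref{hyp} gives $\Delta(Q,\bR)=0$, which is (a).

(3) Since $c(R)\ge1$, statement (1) shows that $c(R)\ge\max\{1,c(\bR)\}$. For the other inequality, assume that $c=c(\bR)$ is finite. By Lemma \ref{theta}(2), there is a list $\z$ of $c\le n$ cycles in $K^{\bR}_1$ with $t\,\theta(\z)=1-1/P^{\bR}_k$.

We have $\ell(0:\m^2)=n+1>1$, so $\soc(R)=\m(0:\m^2)=\partial\big((0:\m^2)K^R_1\big)$. Lift $z_i$ to $\tilde z_i\in K^R_1$. Then $\partial\tilde z_i\in\soc(R)$, so there is a $u_i\in(0:\m^2)K^R_1$ such that $\tilde z_i-u_i$ is a cycle. The image of $u_i$ lies in $\soc(\bR)K^{\bR}_1$. By Lemma \ref{theta}(1), we may therefore assume that each $z_i$ is the image of a cycle of $K^R$. Using the other three operations of that lemma, we may also assume that the classes $[z_i]\in\Ho_1(K^{\bR})$ are linearly independent. The list now has some length $c'\le c$.

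Choose $f_1,\dots,f_{c'}\in I$ representing the classes of these cycles of $K^R$ in $\Ho_1(K^R)\cong I/\n I$. The ideal $\n I$ is $\n$-primary and $c'\le n$. By prime avoidance for the cosets $f_i+\n I$, we can take $f_1,\dots,f_{c'}$ to be a regular sequence. Put $C=Q/(f_1,\dots,f_{c'})$. Then $\z$ is associated with $C\to\bR$, so this map is Golod by Lemma \ref{theta}(2). If $c'\ge1$, then $C\to R$ is Golod by (1), and $c(R)\le c$. If $c'=0$, then $\bR$ is Golod, and $c(R)=1$ by (2).
\end{proof}

\section{Connected sums and rings with few generators of $\m^2$}

We first note that $\cP(A)=\Z[t]$ in two cases. If $\m_A^2=0$, then $1/P^A_k=1-\edim(A)t$ and first syzygies are $k$-vector spaces. If $A$ is Artinian with $\edim(A)=1$, then $1/P^A_k=1-t$ and every module is a sum of cyclic modules with Poincar\'e series $1$ or $P^A_k$. Together with Theorem \ref{I}, this shows that
\begin{equation}\label{all}
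\cP(R)=\cP(\bR)\quad\text{whenever $R$ is not a field.}
\end{equation}

Let $S$ and $T$ be Artinian Gorenstein local rings that are not fields, with residue field $k$ and socle generators $\delta_S$ and $\delta_T$. Their \emph{connected sum} is the Gorenstein ring $S\#T=(S\times_kT)/(\delta_S-\delta_T)$; see \cite{AAM}. Its quotient by the socle is $\bar S\times_k\bar T$.

\begin{proposition}\label{sum}
One has $\cP(S\#T)=\cP(S)+\cP(T)$.
\end{proposition}

\begin{proof}
Let $D=A\times_kB$ be a fibre product of local rings. Dress and Kr\"amer \cite{DK} proved the following.
\begin{itemize}
\item $1/P^D_k=1/P^A_k+1/P^B_k-1$.
\item $P^D_M/P^D_k=P^A_M/P^A_k$ for every $A$-module $M$, and similarly for $B$.
\item Every second syzygy over $D$ is the direct sum of an $A$-module and a $B$-module.
\end{itemize}
These facts give $\cP(D)=\cP(A)+\cP(B)$. Take $A=\bar S$ and $B=\bar T$, and apply \eqref{all} to $S$, $T$ and $S\#T$.
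\end{proof}

The next lemma is contained in \cite[Theorem B]{GS}. We include the short proof.

\begin{lemma}\label{split}
If $\m^3\ne0$ and $(0:\m^2)\not\subset\m^2$, then $R\cong S\#T$, where $S$ and $T$ have smaller embedding dimension than $R$.
\end{lemma}

\begin{proof}
Let $W$ be the image of $(0:\m^2)$ in $V=\m/\m^2$. By hypothesis $0\ne W\ne V$. Multiplication gives a pairing $(0:\m^2)\times V\to\soc(R)$, which induces a bilinear form on $W$. This form is nondegenerate, since $(0:(0:\m^2))=\m^2$.

Choose $z_1,\dots,z_q\in(0:\m^2)$ lifting a basis of $W$. The subspace of $V$ that they annihilate is a complement of $W$. Lift a basis of it to $y_1,\dots,y_p$. The $y_i$ and $z_j$ minimally generate $\m$, and $y_iz_j=0$ for all $i,j$. By \cite[Proposition 4.1]{ACLY}, such a generating set yields $R\cong S\#T$ with $\edim(S)=p$ and $\edim(T)=q$.
\end{proof}

The key step is to bound the embedding dimension when Lemma \ref{split} does not apply. For $\mu(\m^2)\le2$, compare \cite[Theorem 3.4]{Gu}.

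\begin{theorem}\label{bound}
Let $R$ be an Artinian Gorenstein local ring with $(0:\m^2)\subset\m^2$. Assume that $\m^2=(x,y)\m$ for some $x,y\in\m$, or that $\mu(\m^2)\le5$. Then $\edim(R)\le\mu(\m^2)$.
\end{theorem}

\begin{proof}
Put $n=\edim(R)$ and $h=\mu(\m^2)$. Passing to $R[X]_{\m R[X]}$, we may assume that $k$ is infinite. The theorem of Eakin and Sathaye \cite[Theorem 1]{ES} then shows that if $h<\binom42=6$, there are $x,y\in\m$ with $\m^2=(x,y)\m$. So we may assume that $\m^2=\fa\m$ with $\fa=(x,y)$. Then $\m^3=\fa^2\m$. We use repeatedly that $\ell(0:J)=\ell(R/J)$ for every ideal $J$.

\smallskip
\noindent\textbf{Case 1:} $\m^3=w\m^2$ for some $w\in\m$.

The kernel and cokernel of multiplication by $w$ on $\m^2$ have equal length. Hence
\[
h=\ell\big((0:w)\cap\m^2\big)\ge\ell\big((0:w)\cap(0:\m^2)\big)=\ell\big(R/(wR+\m^2)\big)\ge n .
\]

\smallskip
\noindent\textbf{Case 2:} there is no such $w$.

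We claim that $x^2,xy,y^2$ are linearly independent in $\m^2/\m^3$. A linear relation is a nonzero binary quadratic form $q$ over $k$. Choose a linear form $\lambda$ not dividing $q$. Then $q$ and the multiples of $\lambda$ span all binary quadratic forms. So $\fa^2\subset w\fa+\m^3$, where $w\in\fa$ lifts $\lambda(x,y)$. This gives $\m^3=\fa^2\m\subset w\m^2+\m^4$, and $\m^3=w\m^2$ by Nakayama's lemma. The contradiction proves the claim.

It follows that $x,y$ are independent in $\m/\m^2$. From the chain $\fa\supset\m^2\supset\fa^2\supset\m^3$ we get
\[
\ell(R/\fa)=\ell(0:\fa)=n-1,\qquad \ell(\fa/\fa^2)=2+(h-3)=h-1 .
\]
Let $H$ be the first Koszul homology of $R$ on $x,y$. The Euler characteristic of this Koszul complex is zero, so $\ell(H)=2(n-1)$. Consider the maps
\[
(0:\fa)^{\oplus2}\xrightarrow{\ u\ }H\xrightarrow{\ v\ }(R/\fa)^{\oplus2},
\]
where $u$ takes a cycle to its class and $v$ reduces a cycle modulo $\fa$. The cokernel of $v$ is $\fa/\fa^2$. The kernel of $u$ consists of the boundaries $(-ya,xa)$ with $a\in(0:\fa^2)$. It is thus isomorphic to $(0:\fa^2)/(0:\fa)$, which has length $\ell(\fa/\fa^2)$. Therefore the images of $u$ and $v$ both have length $2(n-1)-(h-1)$.

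Finally, $(0:\fa)\subset(0:\m^2)\subset\m^2\subset\fa$, so $vu=0$. Hence
\[
2\big(2(n-1)-(h-1)\big)\le\ell(H)=2(n-1),
\]
which says that $n\le h$.
\end{proof}

We also need the precise form of example (1). It is proved in \cite{JKM}, with \cite{Ku} covering characteristic two; see also \cite[Theorem 6.4]{AKM} and the summary in \cite[\S2]{Se}.

\begin{theorem}\label{four}
If $R$ is Artinian Gorenstein with $n=\edim(R)\le4$, then $(1+t)^n/P^R_k(t)$ is a common denominator for $R$. Equivalently, $(1+t)^n\cP(R)\subset\Z[t]$.
\end{theorem}

\subsection{Proof of Theorem \ref{III}}
\begin{proof}
A local ring is good exactly when the set \eqref{num} is nonempty. So (1) follows from Proposition \ref{sum}.

For (2), we prove $(1+t)^h\cP(R)\subset\Z[t]$ by induction on $n=\edim(R)$. If $\m^3=0$, then $R$ is a field or the maximal ideal of $\bR$ has square zero. In both cases $\cP(R)=\Z[t]$, by \eqref{all}. If $n\le h$, then Theorem \ref{four} applies.

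Suppose that $\m^3\ne0$ and $n>h$. Then $(0:\m^2)\not\subset\m^2$ by Theorem \ref{bound}. Lemma \ref{split} gives $R\cong S\#T$ with $S$ and $T$ of smaller embedding dimension. If $\m_S^3=0$, then $\cP(S)=\Z[t]$. Otherwise $\soc(S)\subset\m_S^3$, and since $\bar S$ is a quotient of $R$ we have $\mu(\m_S^2)=\mu(\m_{\bar S}^2)\le h$. In either case $(1+t)^h\cP(S)\subset\Z[t]$, using the induction hypothesis in the second. The same holds for $T$, and Proposition \ref{sum} completes the proof.
\end{proof}

The results extend to positive dimension as follows.

\begin{corollary}
Let $A$ be a singular Gorenstein local ring of dimension $d$. Let $x_1,\dots,x_d$ be a regular sequence that is part of a minimal generating set of $\m_A$, and put $R=A/(x_1,\dots,x_d)$. Then $A$ is good if and only if $R/\soc(R)$ is good. This is the case if $\mu(\m_R^2)\le4$.
\end{corollary}

\begin{proof}
Every $R$-module $M$ satisfies $P^A_M=(1+t)^dP^R_M$ \cite[Proposition 3.3.5(1)]{Av}. The sequence is regular on the $d$-th syzygy $N$ of any $A$-module, so $P^A_N=P^R_{N\otimes_AR}$. Hence $A$ is good if and only if $R$ is. Now apply \eqref{all} and Theorem \ref{III}(2).
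\end{proof}

\section{Revisiting known results}

Let $n=\edim(R)\ge2$ and suppose that $\bR$ is Golod. Levin's theorem gives $(1+t)^n\cP(\bR)\subset\Z[t]$, and Lemma \ref{defect} gives $\Delta(Q,R)=t^{n+1}(1+t)$. By Theorem \ref{I},
\[
\frac{(1+t)^n}{P^R_k(t)}=1-t(P^Q_R(t)-1)+t^{n+1}(1+t)
\]
is a common denominator for $R$. This recovers \cite[Theorem I(2)]{Gu} without constructing a Golod homomorphism onto $R$.

When $h=\mu(\m^2)\le2$, \cite[Theorem II]{Gu} gives $P^R_k=1/(1-nt+t^2)$ and the common denominator $(1+t)^n(1-nt+t^2)$. Theorem \ref{III} lowers the exponent $n$ to $h$.

\begin{remark}
By Theorem \ref{II}, $c(\bR)$ is never $1$. Every larger value occurs. Indeed, let $R$ be a complete intersection with $n\ge3$, and let $C$ be defined by $c$ of its minimal relations. Then $\Tor^C(R,k)$ is an exterior algebra on $n-c$ generators, and $C\to R$ is Golod exactly when $n-c\le1$. Hence $c(\bR)=c(R)=n-1$. This refines the known fact that $\bR$ is not Golod in this case \cite[Proposition 3.1]{CV}.
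\end{remark}

\begin{remark}
The bound on $j$ in Theorem \ref{I}(2) must depend on $M$. The module $\bR$ is not inert, and it is the $j$-th syzygy of its own $j$-th cosyzygy for every $j$.

The Gorenstein hypothesis is needed in Theorems \ref{I}(3) and \ref{III}(2). Roos \cite[Theorem 2.4]{Ro} showed that
\[
A=k[x_1,x_2,y_1,y_2]/\big((x_1,x_2)^2+(y_1,y_2)^2\big)
\]
is not good. Here $\mu(\m_A^2)=4$, and $A/\soc(A)=A/\m_A^2$ is Golod.
\end{remark}

\begin{remark}
We do not know whether the bound $4$ in Theorem \ref{III}(2) is optimal. It cannot be raised to $8$, by the examples in \cite{GS}. For $\mu(\m^2)=5$, Theorem \ref{bound} and the induction above reduce the question to rings of embedding dimension five. These include the rings with Hilbert function $(1,5,5,1)$ left open in \cite{GS}. We have also not extended the statement on the Auslander--Reiten conjecture in \cite[Theorem II(3)]{Gu}.
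\end{remark}

\end{document}
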